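# Four extremal triangles in linear time, by bisection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Zhu and Luo showed that four extremal triangles of a convex polygon can be computed in linear time. Their proof designs and analyses a separate geometric "killing function" for each problem. We give a short proof in which one algorithm solves all four. Binary search splits a box of candidate index triples into two boxes, partitioning all three index ranges at once. The split takes polylogarithmic time, so the recursion takes linear time. The geometry is needed only to check two elementary monotonicity properties.

## 1. Results and background

Let $P$ be a convex polygon, given by its $n$ vertices in counterclockwise order, no three collinear. A side of an enclosing triangle is *flush* if it contains an edge of $P$. The triangle is *all-flush* if all three sides are flush. We use the real RAM, with square roots needed only to compare perimeters.

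**Theorem 1** (the main theorem of Jin, Zhu and Luo [1]). *Each of the following can be computed deterministically in $O(n)$ time:*

1. *a maximum-area triangle contained in $P$;*
2. *a minimum-area triangle containing $P$;*
3. *a minimum-area all-flush triangle;*
4. *a minimum-perimeter all-flush triangle.*

Parallel edges and ties are allowed. If no all-flush triangle exists, the algorithm reports this.

**Previous work.** O'Rourke, Aggarwal, Maddila and Baldwin [2] solved problem 2 in linear time, improving on Klee and Laskowski [3]. Chandran and Mount [4] extended their method to problem 1. Kallus [5] gave another linear algorithm for problem 1, and Rote [6] gave a common exposition of problems 1 and 2. For problems 3 and 4, the interleaving method of Boyce et al. [7] together with matrix searching [8] gives $O(n\log n)$ time.

The linear bounds for problems 3 and 4 come from the Rotate-and-Kill technique [1, 9], which is the only earlier proof of them that I know. It first finds a locally optimal triangle and then advances two pointers. A killing function decides, in amortized constant time, which pointer to move. For problem 3 this function uses common tangents of hyperbolas, and for problem 4 common tangents of circles. The authors of [1] remark that there seems to be no unified way to design such functions.

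**What is new.** We show that these constant-time decisions are unnecessary. A search lemma on the integer grid (Lemma 1) replaces all four killing functions, the initial triangle, the interleaving lemmas and the amortized analysis. There is also no rotating-calipers sweep, and hence no analysis of its events. The proof is self-contained. I make no claim of a smaller constant in the running time.

The method gives slightly more. In problems 1, 3 and 4, call a triangle *stable* if it cannot be improved by replacing one of its three defining vertices or edges while keeping their cyclic order.

**Theorem 2.** *In problems 1, 3 and 4, all stable triangles can be listed in $O(n)$ time.*

For problems 1 and 3 this is in [1]. For problem 4, the authors of [1] state that they could not find the required killing function, and the result appears to be new. (They also list certain generalized stable triangles as a tool for problem 2. We neither need nor reprove that.)

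**Borrowed ideas.** Step 1 in Lemma 1 is an abstract form of the $O(\log n)$-time killing decision mentioned in [1]. Nested binary search and search along level sets are used to find one Tarski fixed point in [10] and [11], respectively. The exchange argument in Lemma 2 is standard in monotone comparative statics [12, 13].

## 2. A search lemma

Order $\mathbb Z^3$ coordinatewise. A box $B=[l,u]\subset\mathbb Z^3$ has *size* $N=\sum_i(u_i-l_i)$.

A *query* consists of a point $y\in B$ and a coordinate $i$ with $y_i<u_i$. Let $j,k$ be the other two coordinates. An oracle gives one of two answers:

- **up**, which *discards* all $x$ with $x_i\le y_i,\ x_j\ge y_j,\ x_k\ge y_k$;
- **down**, which discards all $x$ with $x_i>y_i,\ x_j\le y_j,\ x_k\le y_k$.

**Lemma 1.** *Let $N\ge1$. Whatever the oracle answers, $O(N)$ queries and $O(N)$ time suffice to find $N+1$ points of $B$ such that every other point of $B$ has been discarded.*

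We use bisection in the following form. Suppose each integer in an interval carries one of two labels, the left end has the first label, and the right end has the second. Then logarithmically many inspections find a $t$ such that $t-1$ has the first label and $t$ has the second. The labels need not be monotone.

*Proof.* For $N=1$, output both points. Let $N\ge2$, and rename the coordinates so that the third side of $B$ is shortest. The other two sides have total length $K\ge 2N/3$, so $K\ge2$. We will find a point $z=(a,b,c)\in B$ and discard every point of $B$ incomparable with it.

**Step 1: a subroutine.** Define
$$\mathrm{NW}(a,b)=\{x\in B: x_1\le a,\ x_2>b\},\qquad \mathrm{SE}(a,b)=\{x\in B: x_1>a,\ x_2\le b\}.$$
Given $l_1\le a<u_1$ and $l_2\le b<u_2$, we can discard one of these two sets, and know which, in $O(\log N)$ time.

To do so, label $c\in[l_3,u_3]$ by querying $(a,b,c)$ in coordinates 1 and 2.

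- If both answers are down, call $c$ *low*. The answers discard all points of both sets with $x_3\le c$.
- Otherwise call $c$ *high*. An up in coordinate 1 discards the points of NW with $x_3\ge c$. An up in coordinate 2 does the same for SE.

Declare $l_3-1$ low and $u_3+1$ high; for them these statements are vacuous. Bisection finds a low $c-1$ and a high $c$. Together they discard all of NW or all of SE.

**Step 2: choosing $a$ and $b$.** Put $m=l_1+l_2+\lfloor K/2\rfloor$. Let $[t_0,t_1]$ be the range of $t$ for which $(t,m-t)\in[l_1,u_1]\times[l_2,u_2]$.

Label $t\in[t_0,t_1-1]$ by NW or SE, according to the set that Step 1 discards at $(t,m-1-t)$. Label $t_0-1$ by NW and $t_1$ by SE; the corresponding sets are empty. Bisection finds $a\in[t_0,t_1]$ such that, with $b=m-a$, both $\mathrm{NW}(a-1,b)$ and $\mathrm{SE}(a,b-1)$ are discarded. Every surviving point therefore satisfies
$$(x_1,x_2)\le(a,b)\quad\text{or}\quad(x_1,x_2)\ge(a,b).$$

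**Step 3: choosing $c$.** Label $c$ by the answer at $(a,b,c)$ in coordinate 3. Give $l_3-1$ the vacuous label up and $u_3$ the vacuous label down. Bisection finds $c$ with up at $c-1$ and down at $c$.

Survivors with $(x_1,x_2)\ge(a,b)$ now have $x_3\ge c$. Survivors with $(x_1,x_2)\le(a,b)$ have $x_3\le c$. So all survivors lie in $[l,z]\cup[z,u]$.

**Recursion.** Recurse on these two boxes. Their sizes satisfy
$$N_1+N_2=N,\qquad N_1,N_2\ge\lfloor K/2\rfloor\ge K/3\ge 2N/9.$$
The output consists of $l$, $u$ and the $N-1$ splitting points.

A split costs $O(\log^2N)=O(\sqrt N)$. Hence, for a constant $C$, the running time satisfies $\tau(1)\le C$ and
$$\tau(N)\le\tau(N_1)+\tau(N_2)+C\sqrt N.$$
Since $\sqrt{N_1}+\sqrt{N_2}\ge\frac{\sqrt2+\sqrt7}{3}\sqrt N\ge\frac43\sqrt N$, induction gives $\tau(N)\le C(4N-3\sqrt N)$. ∎

## 3. Minimizing a function of three indices

Write $\wedge$ and $\vee$ for coordinatewise minimum and maximum. Our feasible sets have the form
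$$D=\{(a,b,c)\in\mathbb Z^3:\ b\le r_1(a),\ c\le r_2(b),\ a\le r_3(c)\},\tag{1}$$
where each $r_i:\mathbb Z\to\mathbb Z$ is nondecreasing. Such a set is closed under $\wedge$ and $\vee$. It meets each axis-parallel line in an interval, which we call a *row*.

Consider two conditions on $f:D\to\mathbb R$.

**(U)** Along each row, $f$ is first strictly decreasing and then nondecreasing. Either part may be empty.

**(M)** An improving forward move stays improving when the other coordinates move forward. That is, for $a\le a'$, $b<b'$ and $c\le c'$,
$$f(a,b',c)<f(a,b,c)\ \Longrightarrow\ f(a',b',c')<f(a',b,c')$$
whenever the four points lie in $D$. The same holds for moves in the first and third coordinates.

Condition (M) follows from *submodularity*, the inequality $f(x\wedge y)+f(x\vee y)\le f(x)+f(y)$.

**Lemma 2.** *Suppose $f$ satisfies (U) and (M), and that $f$ and the $r_i$ can be evaluated in constant time. For a box $B$ of size $N\ge1$, we can minimize $f$ on $D\cap B$, or find that this set is empty, in $O(N)$ time.*

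*Proof.* If $D\cap B\neq\emptyset$, let $x$ be a minimizer on it with least coordinate sum. We give a constant-time oracle that never discards $x$. It then suffices to run Lemma 1 and return the best output point in $D$, if there is one.

By cyclic symmetry, consider a query at $(a,b,c)$ in coordinate 2. First replace $a$ by $\min(a,r_3(c))$. This can only enlarge the set discarded by up. It does not change the part of $D$ discarded by down, because a point $w\in D$ with $w_3\le c$ has $w_1\le r_3(c)$. So an answer that is safe at the new point is safe at the original one.

If $c>r_2(b)$, answer up. Otherwise, if $b+1>r_1(a)$, answer down. Since the $r_i$ are nondecreasing, neither answer discards a point of $D$.

In the remaining case both $(a,b,c)$ and $(a,b+1,c)$ lie in $D$. Answer up if
$$f(a,b+1,c)<f(a,b,c),\tag{2}$$
and down otherwise. The auxiliary points below are meets or joins of $x$ with these two points, so they lie in $D$.

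*Suppose up discards $x$.* Then $x_1\ge a$, $x_2\le b$ and $x_3\ge c$. By (2) and (U), $f(a,b+1,c)<f(a,x_2,c)$. By (M), $f(x_1,b+1,x_3)<f(x)$. This is impossible, since $(x_1,b+1,x_3)\in B$.

*Suppose down discards $x$.* Then $x_1\le a$, $x_2>b$ and $x_3\le c$. By the choice of $x$, we have $f(x)<f(x_1,b,x_3)$. By (M), $f(a,x_2,c)<f(a,b,c)$. Now (U) implies (2), contrary to the answer. ∎

## 4. The largest inscribed triangle

Number the vertices so that $v_{i+n}=v_i$. The area of a triangle is a convex function of each corner, so some largest triangle has its corners at vertices of $P$. Put
$$D=\{a<b<c<a+n\},\qquad f(a,b,c)=-\operatorname{area}(v_av_bv_c),\qquad B=[0,n-1]^3.$$
With the coordinates read in the order $(c,b,a)$, the set $D$ has the form (1).

Take a chord between two vertices, and let $h(j)$ be the distance of $v_j$ from its line. Along the boundary on one side of the chord, $h$ strictly rises and then strictly falls, with at most one tie at the top. Thus, on that side,
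$$h(j)>\min(h(i),h(k))\qquad(i<j<k).\tag{3}$$
Applied to the chord $v_av_c$, this gives (U) in the middle coordinate.

For (M), use the chord $v_bv_{b'}$ and the indices from $b'$ to $b+n$. The two triangulations of the quadrilateral $v_av_bv_{b'}v_c$ give
$$f(a,b,c)-f(a,b',c)=\tfrac12|v_bv_{b'}|\,\bigl(h(c)-h(a+n)\bigr).$$
By (3), an inequality $h(i)\ge h(k)$ with $i<k$ persists, and becomes strict, if we increase $k$. The same is true if we increase $i$ while keeping it below $k$. Increasing first $a+n$ to $a'+n$ and then $c$ to $c'$ proves (M).

The symmetry $(a,b,c)\mapsto(b,c,a+n)$ handles the other coordinates. Lemma 2 now solves **problem 1**.

## 5. Enclosing triangles

Let $\ell(\theta)$ be the supporting line of $P$ with outer normal $(\cos\theta,\sin\theta)$. Put
$$\Omega=\{(\alpha,\beta,\gamma)\in\mathbb R^3:\ \beta-\alpha<\pi,\quad \gamma-\beta<\pi,\quad \alpha+2\pi-\gamma<\pi\}.$$
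The three gaps sum to $2\pi$, so each is positive. The enclosing triangles whose sides all touch $P$ are exactly those bounded by $\ell(\alpha),\ell(\beta),\ell(\gamma)$ for a point of $\Omega$. Let $A$ and $L$ denote their area and perimeter.

The set $\Omega$ is convex and closed under $\wedge$ and $\vee$. The shift $(\alpha,\beta,\gamma)\mapsto(\beta,\gamma,\alpha+2\pi)$ preserves the triangle, so statements about one side apply to all three.

**Lemma 3.**

- *(a) For fixed $\beta$, the area $A$ is jointly convex in $s=-\cot(\beta-\alpha)$ and $t=-\cot(\gamma-\beta)$.*
- *(b) For fixed $\alpha$ and $\gamma$, the perimeter $L$ is convex in $\beta$.*
- *(c) Both $A$ and $L$ are submodular on $\Omega$.*

*Proof.* Put $\varphi=\beta-\alpha$ and $\psi=\gamma-\beta$. Rotate and translate the plane so that $\ell(\beta)$ is the $X$-axis, $P$ lies above it, and the origin is a vertex $v$ of $P$. The triangle is
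$$Y\ge0,\qquad -X+sY\le p,\qquad X+tY\le q,$$
where $(s,t)$ ranges over the half-plane $s+t>0$, and
$$p=\max_{(X,Y)\in P}(-X+sY),\qquad q=\max_{(X,Y)\in P}(X+tY).\tag{4}$$
Thus $p(s)$ and $q(t)$ are nonnegative, convex and nondecreasing. The base runs from $(-p,0)$ to $(q,0)$, and the height is $H=(p+q)/(s+t)$. Hence
$$A=\frac{(p+q)^2}{2(s+t)}.\tag{5}$$
For $z\ge0$ and $w>0$, the function $z^2/w$ is jointly convex and nondecreasing in $z$. This proves (a).

Now fix $\alpha$ and $\gamma$, and let $\ell(\beta)$ turn about $v$. The distances $d=p\sin\varphi$ and $d'=q\sin\psi$ from $v$ to $\ell(\alpha)$ and $\ell(\gamma)$ stay fixed. The sides on those lines have lengths $\text{const}-d\cot\varphi$ and $\text{const}-d'\cot\psi$. The base has length $d/\sin\varphi+d'/\sin\psi$. Cutting the triangle from $v$ to its apex, and adding up the side lengths, we get
$$A=\text{const}-\tfrac12d^2\cot\varphi-\tfrac12d'^2\cot\psi,\qquad L=\text{const}+d\tan\tfrac\varphi2+d'\tan\tfrac\psi2.$$
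So, except at the edge normals, where the contact vertex changes,
$$\frac{\partial A}{\partial\beta}=\frac{p^2-q^2}{2},\qquad 
\frac{\partial L}{\partial\beta}=\frac{d}{1+\cos\varphi}-\frac{d'}{1+\cos\psi}=p\tan\frac\varphi2-q\tan\frac\psi2.\tag{6}$$

As $\beta$ increases, $\varphi$ increases and $\psi$ decreases. Because both lie in $(0,\pi)$, the contact vertex moves away from $\ell(\alpha)$ and toward $\ell(\gamma)$. Thus $d$ is nondecreasing and $d'$ is nonincreasing. By its first expression in (6), $\partial L/\partial\beta$ is nondecreasing. Since $L$ is continuous, this proves (b).

For fixed $\beta$, increasing $\alpha$ weakly decreases $\varphi$ and $p$, while increasing $\gamma$ weakly increases $\psi$ and $q$. So both derivatives in (6) are nonincreasing in $\alpha$ and in $\gamma$. Integrating in $\beta$ gives, for $F\in\{A,L\}$,
$$F(\alpha',\beta',\gamma')-F(\alpha',\beta,\gamma')\le F(\alpha,\beta',\gamma)-F(\alpha,\beta,\gamma)\tag{7}$$
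whenever $\alpha\le\alpha'$, $\beta<\beta'$, $\gamma\le\gamma'$ and the four points lie in $\Omega$. Any two incomparable triples have the form $(\alpha',\beta,\gamma')$ and $(\alpha,\beta',\gamma)$, after possibly swapping them and shifting cyclically. For comparable triples submodularity is trivial. This proves (c). ∎

### The all-flush triangles

Let $\cdots<\theta_0<\theta_1<\cdots$ be the angles of the outer edge normals, with $\theta_{i+n}=\theta_i+2\pi$. Put
$$D=\{(a,b,c):(\theta_a,\theta_b,\theta_c)\in\Omega\},\qquad B=[0,n-1]^3.$$
The points of $D\cap B$ correspond bijectively to the all-flush triangles.

The set $D$ has the form (1), with $r_1=r_2=r$ and $r_3=r-n$, where $r(i)=\max\{j:\theta_j<\theta_i+\pi\}$. We tabulate one period of $r$ in $O(n)$ time by merging the sorted lists of normals and opposite normals. Angles need only be compared, so no trigonometric functions are evaluated.

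Let $f(a,b,c)$ be $A(\theta_a,\theta_b,\theta_c)$ or $L(\theta_a,\theta_b,\theta_c)$. A convex function sampled at a strictly monotone sequence of arguments satisfies (U). Lemma 3(a) and (b) therefore give (U), and Lemma 3(c) gives (M). Lemma 2 solves **problems 3 and 4**.

### The smallest enclosing triangle

We may assume that all sides touch $P$. The area tends to infinity as a gap tends to $\pi$, because an angle of the triangle then tends to zero while the triangle contains a fixed disc. By periodicity and compactness, $A$ attains its minimum on $\Omega$. We reprove a known fact [2].

**Lemma 4.** *Some minimum-area enclosing triangle has at least two flush sides.*

*Proof.* Take a minimizer with as many flush sides as possible. Suppose that $\ell(\alpha)$ and $\ell(\gamma)$ are not flush. Then $p(s)$ and $q(t)$ in (4) are locally affine. Setting the partial derivatives of (5) to zero gives $p'(s)=q'(t)=H/2>0$.

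Increase $s$ and decrease $t$ at the same rate. Then $s+t$, $p+q$ and $A$ stay constant until one of the two sides becomes flush. This must happen, because $q\ge0$ cannot decrease at a constant rate forever. We obtain a minimizer with more flush sides, a contradiction. ∎

We therefore keep two sides flush and let the third turn about a vertex. Let $\omega_j$ list the distinct numbers $\theta_i$ and $\theta_i+\pi$ in increasing order, with $\omega_0=\theta_0$. Put $I_b=(\omega_b,\omega_{b+1})$ and
$$D=\{(a,b,c):\{\theta_a\}\times I_b\times\{\theta_c\}\subset\Omega\},\qquad f(a,b,c)=\inf_{\beta\in I_b}A(\theta_a,\beta,\theta_c).$$
We call the product in this definition the *cell* of $(a,b,c)$.

For fixed $a$ and $c$, the feasible values of $\beta$, if any, form the interval $(\theta_c-\pi,\theta_a+\pi)$. Its ends are among the $\omega_j$, so the closures of the admissible $I_b$ cover it. By Lemma 4 and periodicity, the minimum of $f$ on $D\cap[0,4n]^3$ is the minimum enclosing area. We check the hypotheses of Lemma 2.

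*Domain.* The set $D$ is defined by
$$\omega_{b+1}\le\theta_a+\pi,\qquad \theta_c\le\omega_b+\pi,\qquad \theta_a+\pi<\theta_c.$$
This has the form (1), and the same merge tabulates the $r_i$.

*Evaluation.* All lines $\ell(\beta)$ with $\beta\in I_b$ pass through one vertex $v$, which we record during the merge. By (6), the infimum is attained either at an endpoint of $I_b$ that gives a bounded triangle, or where $p=q$. In the latter case $v$ bisects the segment cut off by $\ell(\theta_a)$ and $\ell(\theta_c)$. At most one line does this, and it is found by solving linear equations. Checking these at most three candidates gives $f$, and a triangle attaining it, in constant time.

*(M).* If $\xi$ and $\eta$ lie in the cells of $x$ and $y$, then $\xi\wedge\eta$ and $\xi\vee\eta$ lie in the cells of $x\wedge y$ and $x\vee y$. Lemma 3(c) gives
$$A(\xi)+A(\eta)\ge f(x\wedge y)+f(x\vee y).$$
Taking infima shows that $f$ is submodular.

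*(U) in $a$ or $c$.* Take the other flush side as the base in Lemma 3(a). Taking the infimum of a jointly convex function over a fixed interval of one variable leaves a convex function of the other. This gives (U).

*(U) in $b$.* By Lemma 3(a), with a flush side as base, $A$ strictly decreases in $\beta$ up to its first minimizer and is nondecreasing afterwards. So its infima over consecutive intervals strictly decrease up to the first interval whose closure contains that minimizer, and are nondecreasing afterwards.

Lemma 2 solves **problem 2**, which completes the proof of Theorem 1. ∎

## 6. Listing all stable triangles

We prove Theorem 2. In problems 1, 3 and 4, a stable triangle corresponds to a point of $D\cap B$ that minimizes $f$ in each of its three rows. In these problems (U) and (M) have strict forms.

**(U′)** Of any three distinct points in a row, the middle one has a value strictly below the larger of the other two values.

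**(M′)** If $(a,c)\ne(a',c')$, the hypothesis of (M) may be weakened to $f(a,b',c)\le f(a,b,c)$.

For problem 1, Section 4 proves both.

For problems 3 and 4, each derivative in (6) vanishes at most once while the contact vertex is fixed. Indeed, $p=q$ holds for at most one line, and $\partial L/\partial\beta$ is strictly increasing because $d+d'>0$. The convex functions we sample are therefore not constant on any interval, which gives (U′).

For (M′), let $\beta\in(\theta_b,\theta_{b'})$ not be an edge normal. Its unique contact vertex lies on neither of the other two flush sides, so $p,q>0$. The maxima in (4) are then attained at points with $Y>0$, so $p$ and $q$ increase strictly with $s$ and $t$. Hence (7) is strict for the triples in question, which gives (M′).

We claim that the oracle of Lemma 2 discards a stable point $x$ only if it evaluates $f$ at $x$. Only the answers obtained from comparison (2) can discard points of $D$. For up, the proof of Lemma 2 exhibits a better point in a row of $x$, so $x$ is not stable. For down, stability gives $f(x)\le f(x_1,b,x_3)$, and there are two cases.

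- If $(x_1,x_3)\ne(a,c)$, then (M′) gives the same contradiction as in Lemma 2.
- If $(x_1,x_3)=(a,c)$, then $f(x)\le f(a,b,c)\le f(a,b+1,c)$. By (U′), $x=(a,b+1,c)$, and the oracle evaluated $f$ there.

Every stable point in $B$ is thus among the $O(n)$ points that the algorithm outputs or evaluates. By (U′), we can test each for stability by comparing it with its at most six neighbours in $D$. Radix sorting removes duplicates in $O(n)$ time. ∎
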